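\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Zp{\mathbb{Z}_p}
\newcommand\Qp{\mathbb{Q}_p}
\newcommand\T{\mathbf{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gz{\mathfrak{z}}
\newcommand\Rps{R^{\mathrm{ps}}}
\newcommand\Rnr{R^{\mathrm{nr}}}
\newcommand\RG{\mathrm{R}\Gamma}
\newcommand\HH{\mathrm{H}}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\ob[1]{\overline{#1}}
\newcommand\ps[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
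\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\EmbDim}{EmbDim}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem*{assumption*}{Assumption}

\title{The rank of Hecke algebras at exceptional Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, Eisenstein series, pseudodeformations, $p$-rational fields}

\begin{document}

\begin{abstract}
We give formulas for the rank and the embedding dimension of the Hecke algebra of weight $1$ ordinary cusp forms at a non-$p$-distinguished Eisenstein maximal ideal, with no hypothesis on class groups. This extends the rank-$1$ criterion of Maksoud. For quadratic characters, we bound the rank from below by class numbers, decide exactly when the bound is attained, and write down equations for the Hecke algebra whenever the quadratic field is $p$-rational. We also obtain a rank-$3$ criterion in terms of Katz's $p$-adic $L$-function.
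\end{abstract}
\maketitle

\section{Introduction}

\subsection{The rank in Mazur's setting}
Let $p\geq5$ and $N$ be primes with $N\equiv1\bmod p$. Mazur \cite{Maz} proved that the $p$-adic Eisenstein component of the cuspidal Hecke algebra of weight $2$ and level $\Gamma_0(N)$ is generated by one element, and he asked for its rank. Merel \cite{Mer} found a numerical criterion for the rank to be $1$. Larger ranks were reached later: Calegari--Emerton \cite{CE} used deformation rings, Wake--Wang-Erickson \cite{WWE} used Massey products, and Lecouturier \cite{Lec} used higher Eisenstein elements.

Maksoud \cite{Mak} has recently proved weight $1$ analogues of the theorems of Mazur and Merel. The purpose of this paper is to go beyond rank $1$ in that setting, where the Hecke algebra need not be monogenic or even Gorenstein.

\subsection{The exceptional weight $1$ setting}
Let $p$ be an odd prime and let $\chi$ be a primitive Dirichlet character of conductor $N$. We keep the standing hypotheses of \cite{Mak}.

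\begin{assumption*}
The character $\chi$ is odd, $p$ is prime to $N$ and to $\#(\Z/N\Z)^\times$, and $\chi(p)=1$.
\end{assumption*}

Put $\cO=\Zp[\chi]$. The $p$-stabilization $f$ of the Eisenstein series $E_1(1,\chi)$ is then a $p$-adic cusp form. Let $\T$ be the local factor attached to $f$ of Hida's cuspidal Hecke algebra of tame level $N$. It is finite flat over $\Lambda=\cO\ps X$, and its weight $1$ specialization is $\T_1=\T/X\T$. Thus $\rk\T_1:=\rk_\cO\T_1$ counts the ordinary cuspidal eigenforms congruent to $f$ in any given weight $k\geq2$. We write $\ob\T=\T_1/(p)$.

Let $K$ be the field cut out by $\chi$, let $A_K=\mathrm{Cl}(K)\otimes\cO$, and let $A'_K$ be $A_K$ modulo the classes of primes above $p$. For $\varphi=\chi^{\pm1}$, let $u_\varphi$ generate the $\varphi$-part of $\cO_K[1/p]^\times\otimes\cO$. Set
\[
\lambda=\frac{\log_p}{\log_p(1+p)},\qquad
\cL_\varphi=-\frac{\lambda(u_{\varphi^{-1}})}{\ord_p(u_{\varphi^{-1}})},\qquad
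c_f=(\cL_\chi+\cL_{\chi^{-1}})L(\chi,0)L(\chi^{-1},0).
\]

\begin{theorem}[{Maksoud \cite[Theorems 1.3.1, 1.4.1 and 3.4.2]{Mak}}]\label{thm:mak}\
\begin{enumerate}
\item The rank of $\T_1$ is $1$ exactly when $c_f$ is a unit.
\item Let $\chi^2=1$. If $A'_K=0$, then $\T_1$ has the form $\Zp\ps{x,y}/(g_1,g_2)$. Otherwise it is not Gorenstein, and $\rk\T_1\geq2\,\#A'_K-1$.
\end{enumerate}
\end{theorem}

Only the linear terms of the $g_i$ are described in \cite{Mak}, and no presentation is given when $A'_K\neq0$. In \cite[\S6.1.2]{Mak}, Maksoud asks for a criterion for the rank to be as small as possible when $\T_1\neq\cO$.

Our answers involve the Galois group $\Gamma_K$ of the maximal pro-$p$ extension of $K$ unramified outside $p$, and the Galois group $\Pi$ of that extension over $\Q$. A decomposition group at $p$ in $\Pi$ is topologically generated by an inertia element $\gamma$ and a Frobenius element $\phi$, both normalized below.

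\subsection{The rank in the quadratic case}
Let $\chi^2=1$, and put $h=\#A_K$ and $h'=\#A'_K$. Recall that $K$ is \emph{$p$-rational} if $\Gamma_K^{\mathrm{ab}}$ is torsion-free; this is automatic if $h=1$. For $q\in\Zp$, define $C_q\in\Zp\ps z$ by
\[
C_q(z)=\frac{u^q-u^{-q}}{u-u^{-1}},\qquad\text{where } z=\Big(\frac{u-u^{-1}}2\Big)^2\in\Zp\ps{u-1}.
\]
If $q$ is a power of $p$, then $C_q$ is a unit times a distinguished polynomial of degree $(q-1)/2$.

\begin{theorem}[Proposition \ref{prop:parity}, Theorems \ref{thm:rational} and \ref{thm:equality}]\label{thm:A}
Assume $\chi^2=1$. There is an integer $\nu\geq0$ such that
\[\rk\T_1=h+h'-1+2\nu.\]
\begin{enumerate}
\item We have $\nu=0$ if and only if $K$ is $p$-rational and $\lambda(u_\chi)$ is a unit.
\item If $K$ is $p$-rational, then there is a distinguished polynomial $\Psi\in\Zp[z]$ of degree $\nu$, with $\Psi(0)=\lambda(u_\chi)$ up to a unit, such that
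\[
\T_1\simeq\frac{\Zp\ps{x,y,z}}{(xy,\ x^2+z\eta^2,\ y^2-z\theta^2,\ \theta x,\ \eta y,\ z\eta\theta)},
\qquad \eta=C_h,\quad\theta=C_{h'}\Psi .
\]
\end{enumerate}
\end{theorem}

For quadratic $\chi$, Theorem \ref{thm:mak}(1) is the case $h=1$ of part (1). The bound $h+h'-1$ improves on $2h'-1$, and the rank is always odd. When $\nu=0$, the ring $\T_1$ depends only on $h$ and $h'$.

In the Gorenstein range we also decide when $\nu=1$. Let $\ob\gamma$ be the conjugate of $\gamma$ by a complex conjugation.

\begin{theorem}[Theorems \ref{thm:magnus} and \ref{thm:katz}, Proposition \ref{prop:cup}]\label{thm:B}
Assume $\chi^2=1$, $h'=1$ and $p\mid\lambda(u_\chi)$, so that $\nu\geq1$.
\begin{enumerate}
\item If $h=1$, then $\Gamma_K$ is free on $\gamma,\ob\gamma$, and
\[\T_1\simeq\Zp\ps x/(\mu_0x+\mu_1x^3+\mu_2x^5+\cdots),\]
where $\mu_j$ is the coefficient of $\ob Y(Y\ob Y)^j$ in the expansion of $\phi$ in the non-commuting variables $Y=\gamma-1$ and $\ob Y=\ob\gamma-1$. Moreover, $\rk\T_1=3$ if and only if
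\[\lambda(u_\chi)\cdot\frac{\cS_\zeta+\cS_{\zeta^{-1}}}{(\zeta-1)^2}\]
is a unit. Here $\zeta$ is a primitive $p$-th root of unity, and $\cS_{\zeta^{\pm1}}$ are the slopes of Katz's $p$-adic $L$-function at two trivial zeros (see \S\ref{sec:next}).
\item If $h>1$, then $\rk\T_1=h+2$ if and only if two explicit cup products in $\HH^2(\Gamma_K,\F_p)$ are both nonzero.
\end{enumerate}
\end{theorem}

\subsection{Rank and embedding dimension for arbitrary characters}
Now let $\chi$ be arbitrary. Let $\Theta\colon\Pi\to\Rps$ be the universal two-dimensional pseudocharacter with determinant $\chi$ lifting $\ob\chi+1$, and put
\[\Rnr=\Rps/\big(\Theta(\gamma)-2,\ \Theta(\gamma\phi)-\Theta(\phi)\big).\]
Let $\cX=\Gamma_K^{\mathrm{ab}}\otimes\cO$. Denote by $n,n',r,r'$ the minimal numbers of generators of the isotypic components $\cX[\chi]$, $\cX[\chi^{-1}]$, $A'_K[\chi]$, $A'_K[\chi^{-1}]$ respectively. The matrix
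\[
M_f=\begin{pmatrix}\cL_\chi L(\chi,0)&-L(\chi,0)\\ \cL_{\chi^{-1}}L(\chi^{-1},0)&L(\chi^{-1},0)\end{pmatrix}
\]
has entries in $\cO$ and determinant $c_f$.

\begin{theorem}[Theorems \ref{thm:emb} and \ref{thm:rank}, Corollary \ref{coro:bound}]\label{thm:C}\
\begin{enumerate}
\item $\EmbDim\ob\T=nn'-(n-r)(n'-r')+\dim\ker(M_f\bmod p)$.
\item The ring $\Rnr$ is finite flat over $\cO$, and $\rk\T_1=\rk\Rnr-1$.
\item We have $\displaystyle\rk\T_1\geq e(n,n'):=\sum_{i\geq0}\binom{n-1}i\binom{n'-1}i2^{\,n+n'-2-2i}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:mak}(1) is the case $\EmbDim\ob\T=0$ of part (1). If $n=n'=1$, then $\Rps$ is a power series ring in two variables, and part (2) expresses $\rk\T_1+1$ as the intersection multiplicity of two plane curves over $\cO/(p)$.

For quadratic $\chi$, part (1) shows that $\EmbDim\ob\T\leq3$ exactly when $h'=1$ or $K$ is $p$-rational. Theorems \ref{thm:A} and \ref{thm:B} answer Maksoud's question throughout that range. Outside the cases they cover, our formula for the rank is Galois-theoretic, and we do not express it through $L$-values.

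\subsection{Overview of the proof}
\subsubsection{Equations for $\T$}
Following Bella\"iche--Chenevier \cite{BC} and Wang-Erickson \cite{WE}, we view $\Rps$ as the degree $0$ part of a graded ring. We impose ordinarity after adjoining a Frobenius eigenvalue, as Snowden does in the local setting \cite{Sno}. The resulting ring is finite over $\Lambda$ by a theorem of Pan \cite{Pan}. We deduce flatness from finiteness by counting relations, in the manner of Khare--Wintenberger \cite{KW}; the passage to degree $0$ uses local cohomology, as in Stanley's work on torus invariants \cite{Sta}. Theorems of Pan and Newton--Thorne \cite{NT} then identify this ring with $\T$.

\subsubsection{From equations to ranks}
The rank formula comes from comparing $\T_1$ and $\Rnr$ point by point in characteristic $0$. In the quadratic case we use the involution of $\T$ given by twisting by $\chi$. Its fixed points are the CM forms, which contribute $h$. The term $h'-1$ comes from the $p$-irregular theta series studied by Betina--Dimitrov \cite{BD}, which also give the bound in Theorem \ref{thm:mak}(2). The series in Theorem \ref{thm:B}(1) is an arithmetic counterpart of Riley's polynomial for parabolic representations of knot groups \cite{Ril}.

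\subsection*{Notation}
Let $E$ and $\F$ be the fraction field and residue field of $\cO$. The symbol $\sim$ denotes equality up to a unit. Since $G=\Gal(K/\Q)$ has order prime to $p$, we may write $\Pi=\Gamma_K\rtimes G$. We let $\tau\in G$ be complex conjugation, and $\ob\gamma=\tau\gamma\tau$. Let $\varepsilon_\cyc$ be the pro-$p$ part of the cyclotomic character. We normalize $\gamma$ and the arithmetic Frobenius $\phi$ by $\varepsilon_\cyc(\gamma)=1+p$ and $\varepsilon_\cyc(\phi)=1$. An element of $\Gamma_K$ and its projections to the components of $\cX$ are denoted by the same letter. For a $\Lambda$-algebra $R$ we put $R_k=R/(1+X-(1+p)^{k-1})$.

\section{Galois representations and graded deformation rings}

\subsection{Galois groups and Gross--Stark units}
We will use two known facts. The numbers $\cL_\chi$, $\cL_{\chi^{-1}}$ and $\cL_\chi+\cL_{\chi^{-1}}$ are nonzero \cite[Lemma 2.1.4]{Mak}. For $\varphi=\chi^{\pm1}$, the Fitting ideal of $A_K[\varphi]$ is generated by $L(\varphi^{-1},0)$ \cite[Theorem 2, p.~216]{MW}.

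\begin{lemma}\label{lem:cft}
Let $\varphi=\chi^{\pm1}$.
\begin{enumerate}
\item The module $\cX[1]$ is free with basis $\gamma$, and $\phi=0$ in it.
\item The module $\cX[\varphi]$ has rank $1$. Its quotients by $\langle\gamma\rangle$ and $\langle\gamma,\phi\rangle$ are $A_K[\varphi]$ and $A'_K[\varphi]$. The relations between $\gamma$ and $\phi$ are generated by $\lambda(u_\varphi)\gamma=\ord_p(u_\varphi)\phi$.
\item The spaces $\HH^2(\Pi,\F)$, $\HH^2(\Pi,\F(\chi))$, $\HH^2(\Pi,\F(\chi^{-1}))$ have dimensions $0$, $n-1$, $n'-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Points (1) and (2) are class field theory; see \cite[\S2.2]{Mak}. The sign in the relation depends on conventions, but it is the same for both $\varphi$ and will play no role.

Leopoldt's conjecture holds for the abelian field $K$, so $\HH^2(\Gamma_K,\Qp/\Zp)=0$ \cite[\S\S10.3--10.4]{NSW}. Hence $\HH^2(\Gamma_K,\F)$ is dual to the $p$-torsion of $\cX$, which gives (3).
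\end{proof}

\subsection{A presentation of the pseudodeformation ring}\label{sec:pres}
Let $R^\square$ be the universal ring for lifts $\rho$ of $\ob\rho=\ob\chi\oplus1\colon\Pi\to\GL_2(\F)$ with $\det\rho=\chi$ and $\rho_{|G}=\chi\oplus1$. For $g\in\Gamma_K$, the traceless part of $\rho(g)$ is
\[
\rho^0(g)=\frac{\rho(g)-\rho(g)^{-1}}2=\begin{pmatrix}a_g&b_g\\c_g&-a_g\end{pmatrix}.
\]
Give degree $0$ to the diagonal entries of $\rho$, degree $1$ to the upper right entry, and degree $-1$ to the lower left entry. The conditions on $\rho$ are homogeneous, so the quotients of $R^\square$ by powers of its maximal ideal are graded.

Let $\widehat P=\cO\ps{a,b_1,\dots,b_n,c_1,\dots,c_{n'}}$, with $a,b_i,c_j$ of degrees $0,1,-1$. Let $P_d$ be the set of power series that are homogeneous of degree $d$, and let $P=\bigoplus_dP_d$. Then $P_0$ is a complete local noetherian ring, with maximal ideal $\gm_0$, and $P$ is generated over $P_0$ by the $b_i$ and $c_j$. Let $\gz\subset P_0$ be the ideal generated by the $b_ic_j$.

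\begin{proposition}\label{prop:pres}
Choose $g_1,\dots,g_n\in\Gamma_K$ generating $\cX[\chi]$, and $g'_1,\dots,g'_{n'}\in\Gamma_K$ generating $\cX[\chi^{-1}]$.
\begin{enumerate}
\item The map $\widehat P\to R^\square$ given by $(a,b_i,c_j)\mapsto(a_\gamma,b_{g_i},c_{g'_j})$ is surjective. Its kernel is generated by elements
\[F_1,\dots,F_{n-1}\in\gm_0P_1,\qquad F'_1,\dots,F'_{n'-1}\in\gm_0P_{-1}.\]
\item The linear parts of the $F_i$ give a presentation of $\cX[\chi]$, in which $g$ corresponds to the linear part of $b_g$. The same holds for $F'_j$, $\cX[\chi^{-1}]$ and $c_g$.
\item The trace identifies $\Rps$ with the degree $0$ part of $P/(F,F')$.
\end{enumerate}
\end{proposition}
\begin{proof}
For an $\cO$-module $M$, the lifts of $\chi\oplus1$ to $\cO\oplus M$ correspond to the $G$-equivariant homomorphisms $\Gamma_K\to\ad^0(\chi\oplus1)\otimes M$. So the cotangent module of $R^\square$ at $\chi\oplus1$ is $\cX[1]\oplus\cX[\chi]\oplus\cX[\chi^{-1}]$, and $a_g,b_g,c_g$ are the three projections of $g$. This gives surjectivity, and shows that the map is bijective on tangent spaces modulo $p$.

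The kernel $J$ is homogeneous. By obstruction theory, the dual of $J\otimes_{\widehat P}\F$ embeds in $\HH^2(\Pi,\ad^0\ob\rho)$ compatibly with the gradings. The condition on $\rho_{|G}$ adds no obstruction, since $p\nmid\#G$. Lemma \ref{lem:cft}(3) now gives (1), and (2) follows.

The pseudocharacter $\ob\chi+1$ is multiplicity-free. So $\Theta$ is the trace of a generalized matrix algebra, whose idempotents may be taken to be those of $\chi$ and $1$ in $\cO[G]$. Its base ring is the ring of torus invariants on its scheme of adapted representations; see \cite[\S\S1.3--1.4]{BC} and \cite[Theorem A]{WE}. This is (3).
\end{proof}

We fix homogeneous lifts to $P$ of all $a_g,b_g,c_g$, with $a_\gamma=a$, $b_{g_i}=b_i$ and $c_{g'_j}=c_j$. Diagonal lifts of $\ob\rho$ are trivial on $\phi$, so
\[a_\phi\in\gz.\]
Write $F_i=\sum_jF_{ij}b_j$ with $F_{ij}\in\gm_0$, and write $b_g$ as a $P_0$-linear combination of the $b_j$. Let $\Delta_g\in P_0$ be the determinant of the $n$ linear forms $F_1,\dots,F_{n-1},b_g$. Define $\Delta'_g$ in the same way from $F'_1,\dots,F'_{n'-1},c_g$. The constant term $\Delta_g(0)$ is linear in $g\in\cX[\chi]$, and generates the Fitting ideal of $\cX[\chi]/\langle g\rangle$. Therefore
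\begin{equation}\label{eq:const}
\begin{aligned}
\Delta_\gamma(0)&\sim L(\chi^{-1},0),&\qquad\Delta_\phi(0)&=-\cL_{\chi^{-1}}\Delta_\gamma(0),\\
\Delta'_\gamma(0)&\sim L(\chi,0),&\Delta'_\phi(0)&=-\cL_{\chi}\Delta'_\gamma(0).
\end{aligned}
\end{equation}

We call a point of $\Rps$ \emph{irreducible} if some $b_ic_j$ is invertible there. Since $P[1/b_ic_j]=P_0[1/b_ic_j][b_i^{\pm1}]$, setting $b_i=1$ gives an absolutely irreducible representation $\rho$ over the local ring at such a point.

Finally, put
\[
q_1=-\det\rho^0(\gamma)=a^2+b_\gamma c_\gamma,\qquad
q_2=\tr\big(\rho^0(\gamma)\rho^0(\phi)\big)=2aa_\phi+b_\gamma c_\phi+b_\phi c_\gamma.
\]
We have $\Theta(\gamma)=2\sqrt{1+q_1}$ and $\Theta(\gamma\phi)=\frac12\Theta(\gamma)\Theta(\phi)+q_2$. Hence $\Rnr=\Rps/(q_1,q_2)$.

\subsection{Ordinary deformations}
Let $t=\frac12((1+X)^{-1/2}-(1+X)^{1/2})$, so that $\Lambda=\cO\ps t$ and $t\sim X$. Let $S$ be defined like $P$, with two further variables $s,t$ of degree $0$. Consider the matrix
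\[
\Phi=\big(\rho^0(\gamma)-t\ \big|\ \rho^0(\phi)-s\big)=
\begin{pmatrix}a-t&b_\gamma&a_\phi-s&b_\phi\\c_\gamma&-a-t&c_\phi&-a_\phi-s\end{pmatrix}.
\]
Over a field, $\Phi$ has rank at most $1$ exactly when $\rho_{|G_{\Qp}}$ has a one-dimensional quotient on which $\rho^0(\gamma)$ and $\rho^0(\phi)$ act by $t$ and $s$. Up to sign, the $2\times2$ minors of $\Phi$ of degree $0$ are
\begin{equation}\label{eq:minors}
\begin{gathered}
t^2-a^2-b_\gamma c_\gamma,\qquad s^2-a_\phi^2-b_\phi c_\phi,\\
(a-t)(a_\phi+s)+b_\phi c_\gamma,\qquad(a+t)(a_\phi-s)+b_\gamma c_\phi .
\end{gathered}
\end{equation}
The other two minors are
\[F_n=(a+t)b_\phi-(s+a_\phi)b_\gamma,\qquad F'_{n'}=(a-t)c_\phi+(s-a_\phi)c_\gamma.\]
The linear forms $F_1,\dots,F_n$ and $F'_1,\dots,F'_{n'}$ have determinants
\begin{equation}\label{eq:Delta}
\Delta=(a+t)\Delta_\phi-(s+a_\phi)\Delta_\gamma,\qquad
\Delta'=(a-t)\Delta'_\phi+(s-a_\phi)\Delta'_\gamma .
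\end{equation}

\begin{definition}
Let $I\subset S$ be the homogeneous ideal generated by $F_1,\dots,F_n$, by $F'_1,\dots,F'_{n'}$ and by \eqref{eq:minors}. We put $\tilde R=S_0/I_0$ and $R=\tilde R/(\Delta,\Delta')$.
\end{definition}

The ideal $I_0$ is generated by \eqref{eq:minors}, the $F_ic_j$ and the $F'_jb_i$. By Cramer's rule, $\gz$ kills $\Delta$ and $\Delta'$ in $\tilde R$. So $R$ and $\tilde R$ agree at irreducible points.

\subsection{Finiteness and flatness}
We use the following case of \cite[Theorem 6.1.2(1)]{Pan}. It applies because $\chi$ is odd, of finite order, and trivial on $G_{\Qp}$.

\begin{theorem}[Pan]\label{thm:pan}
Consider pairs $(\Theta,\psi)$, where $\Theta$ is a pseudocharacter of $G_\Q$ unramified outside $Np$ with determinant $\chi$ lifting $\ob\chi+1$, and $\psi$ is a residually trivial character of $G_{\Qp}$, such that $\Theta_{|G_{\Qp}}=\psi+\psi^{-1}$ and
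\[\Theta\big((\sigma-\psi(\sigma))(\sigma'-\psi(\sigma')^{-1})g\big)=0\qquad(\sigma,\sigma'\in G_{\Qp},\ g\in G_\Q).\]
The universal ring for such pairs is finite over $\cO\ps{\psi(\gamma)-1}$.
\end{theorem}

\begin{lemma}\label{lem:finite}
The ring $\tilde R$ is finite over $\Lambda$, and $\Rnr$ is finite over $\cO$.
\end{lemma}
\begin{proof}
Every prime of $\tilde R$ lifts to $S/I$, of which $\tilde R$ is a direct summand. There $\rho$ has a $G_{\Qp}$-stable line, whose character $\psi$ satisfies $\psi(\gamma)=\sqrt{1+t^2}-t$ and $\psi(\phi)=\sqrt{1+s^2}-s$. So the identities of Theorem \ref{thm:pan} hold in $\tilde R_{\mathrm{red}}$. This ring is topologically generated by $s$, $t$ and traces, hence is a quotient of Pan's ring. The first claim follows, as $\tilde R$ is noetherian.

By \eqref{eq:minors}, $\tilde R_1$ is a finite $\Rnr$-algebra. At a geometric point where $q_1=q_2=0$, the matrix $\rho^0(\gamma)$ is nilpotent and its image is stable under $\rho^0(\phi)$. Then $\Phi$ has rank at most $1$ for $t=0$ and a suitable $s$. So $\Spec\tilde R_1\to\Spec\Rnr$ is surjective, and $\Rnr/(p)$ is artinian.
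\end{proof}

In the next lemma, $Q$ is a power series ring in $d$ variables of degree $0$ over a field. The graded ring $B$ is built from $Q\ps{b_1,\dots,b_n,c_1,\dots,c_{n'}}$ as $P$ was from $\widehat P$. Put $\gb=(\gm_Q,b_1,\dots,b_n)$ and $\gc=(\gm_Q,c_1,\dots,c_{n'})$. We write $[\,\cdot\,]_0$ for the part of degree $0$ of a graded complex, and call the homological index the \emph{position}.

\begin{lemma}\label{lem:acyclic}
Let $\cK$ be a complex of finite graded free $B$-modules in positions $0,\dots,n+n'+d-1$, such that $[\cK]_0$ has homology of finite length.
\begin{enumerate}
\item The map $[\RG_\gb\cK]_0\oplus[\RG_\gc\cK]_0\to[\cK]_0$ is bijective on $\HH_i$ for $i>0$, and injective on $\HH_0$.
\item If all generators of $\cK$ have degree strictly between $-n'$ and $n$, then $\HH_i([\cK]_0)=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $\gb\cap\gc$ has the same radical as the ideal generated by the maximal ideal of $B_0$. So $[\RG_{\gb\cap\gc}\cK]_0=[\cK]_0$. By Mayer--Vietoris, the fibre of the map in (1) is $[\RG_{\gb+\gc}\cK]_0$. The ideal $\gb+\gc$ is generated by a regular sequence of length $n+n'+d$, so this fibre has homology only in negative positions. This proves (1).

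The module $\HH^i_{(b)}(B)$ vanishes for $i\neq n$. For $i=n$ it is $Q$-free on the monomials $b^{-\alpha}c^\beta$ with all $\alpha_i\geq1$ and $\beta_j\geq0$. Hence
\begin{equation}\label{eq:loc}
\HH^n_{(b)}(B)\text{ vanishes in degrees }>-n,\text{ and equals }Q=B/(b,c)\text{ in degree }-n.
\end{equation}
Under the hypothesis of (2), this gives $[\RG_{(b)}\cK]_0=0$, so $[\RG_\gb\cK]_0=0$. The same holds for $\gc$.
\end{proof}

\begin{proposition}\label{prop:flat}
The ring $R$ is finite free over $\Lambda$. The ring $\Rnr$ is finite free over $\cO$, and $q_2,q_1$ is a regular sequence in $\Rps/(p)$.
\end{proposition}
\begin{proof}
The Koszul complex over $P$ of $F_1,\dots,F_{n-1},F'_1,\dots,F'_{n'-1},q_2,q_1$ has length $n+n'$, and its generators have degrees between $1-n'$ and $n-1$. By Lemmas \ref{lem:finite} and \ref{lem:acyclic}(2), its degree $0$ part is acyclic modulo $p$. The statements on $\Rnr$ and $q_2,q_1$ follow from the local criterion for flatness and Nakayama's lemma.

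Now let $\cK$ be the tensor product of the Koszul complex over $S$ of $F_1,\dots,F_{n-1}$, $F'_1,\dots,F'_{n'-1}$ with the Eagon--Northcott complex of $\Phi\colon S^4\to S^2$ \cite[\S A2.6]{Eis},
\[
0\to\textstyle\bigwedge^4S^4\otimes(\Sym^2S^2)^*\to\bigwedge^3S^4\otimes(S^2)^*\to\bigwedge^2S^4\to S.
\]
Then $\cK$ has length $n+n'+1$, its homology is killed by a power of $I$, and $\HH_0([\cK]_0)=\tilde R$. To grade it, give the bases of $S^2$ and $S^4$ the degrees $(-\frac12,\frac12)$ and $(-\frac12,\frac12,-\frac12,\frac12)$.

The generators of the Eagon--Northcott complex have degree $0$ or $\pm1$. There are $1,2,1$ generators of degree $1$, in positions $1,2,3$, and the maps between them form the Koszul complex of $(a-t,\,a_\phi-s)$. So the generators of $\cK$ have degree at most $n$. Those of degree $n$ form a copy of this Koszul complex in positions $n,n+1,n+2$. Statement \eqref{eq:loc} also holds for $S$, with $Q=\cO\ps{a,s,t}$, and it gives
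\[[\RG_{(b)}\cK]_0\simeq Q/(a-t,s)=\Lambda,\quad\text{in position }0.\]

We claim that the resulting $S_0$-linear map $\Lambda\to\tilde R$ sends $1$ to $\pm\Delta$. The Koszul complex of $F_1,\dots,F_n$ is a subcomplex of $\cK$, and contains the generator of degree $n$ in position $n$. So it suffices to prove the claim for that complex. By base change we may assume that $F=\mathsf Mb$, with $\mathsf M$ a generic matrix, over $\Z[\mathsf M][b]$. The exterior powers of $\mathsf M$ map the Koszul complex of $\mathsf Mb$ to that of $b$, by $1$ in position $0$ and by $\det\mathsf M$ in position $n$. For the Koszul complex of $b$, the map from local cohomology is an isomorphism, given in degree $0$ by a unit of $\Z[\mathsf M]$. This proves the claim.

In particular $\Delta\tilde R=\Lambda\Delta$. The same statements hold for $(c)$ and $\Delta'$. Now apply Lemma \ref{lem:acyclic}(1) to $\cK/(p,t)$, with $d=2$; Lemma \ref{lem:finite} provides the hypothesis. The source of the map is $\F^2$ in position $0$. Hence $[\cK]_0/(p,t)$ is acyclic, and $\Delta,\Delta'$ are linearly independent in $\tilde R/(p,t)$. Therefore $\tilde R$ is $\Lambda$-free, and the ideal $(\Delta,\Delta')=\Lambda\Delta\oplus\Lambda\Delta'$ is a direct summand.
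\end{proof}

\section{Rank and embedding dimension of Hecke algebras}

\subsection{Equations for the Hecke algebra}
We recall some facts from Hida theory; see \cite[\S3.1 and proof of Proposition 3.3.1]{Mak}. The ring $\T$ is reduced, and is generated over $\Lambda$ by $U_p$ and the $T_\ell$ with $\ell\nmid Np$. The representation $\varrho$ attached to a point of weight $k\geq2$ is irreducible with determinant $\chi\varepsilon_\cyc^{k-1}$. It is $\chi\oplus1$ on inertia at primes dividing $N$. On $G_{\Qp}$ it has an unramified quotient on which $\phi$ acts by $U_p$.

We also need two deep results, which we state in the cases that we use.
\begin{itemize}
\item \cite[Theorem 1.0.2]{Pan}. Let $\varrho\colon G_\Q\to\GL_2(\ob\Q_p)$ be continuous, odd, irreducible and finitely ramified, with $\ob\varrho^{\mathrm{ss}}=\ob\chi\oplus1$. If it is crystalline at $p$ with distinct Hodge--Tate weights, then it comes from a cuspidal eigenform, up to twist. This includes $p=3$, since $\ob\chi$ is trivial on $G_{\Qp}$.
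\item \cite[Theorem 5.4]{NT}. Let $\varrho$ come from a newform of weight $k\geq2$ that has no complex multiplication by a subfield of $\Q(\mu_{p^\infty})$. Then $\HH^1_{\mathrm f}(\Q,\ad^0\varrho)=0$.
\end{itemize}

\begin{proposition}\label{prop:RT}
There is an isomorphism of $\Lambda$-algebras $R\simeq\T$ sending $s$ to $\frac12(U_p-U_p^{-1})$.
\end{proposition}
\begin{proof}
At a point of $\T$ of weight $k\geq2$, the twist $\rho=\varrho\otimes\varepsilon_\cyc^{(1-k)/2}$ factors through $\Pi$ and has determinant $\chi$. After extending scalars, it has a lattice with semisimple reduction, and this lattice has a basis in which $\rho_{|G}=\chi\oplus1$. With $s=\frac12(U_p-U_p^{-1})$, we obtain an irreducible point of $\tilde R$, hence a point of $R$. The ring $\T$ embeds in the product of the coefficient rings of all these points. The image of $R$ in this product is topologically generated over $\Lambda$ by the traces and $U_p$, so it is $\T$.

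Both $R$ and $\T$ are finite free over $\Lambda$. So it suffices to find one $k$ such that $R_k[1/p]$ is reduced and all its points come from $\T$.

At a prime of $R$ containing $\gz$, we have $s=0$ and $a=\pm t$ by \eqref{eq:minors}. By \eqref{eq:Delta}, this prime contains $t\,\Delta_\phi(t)\Delta'_\phi(-t)$, where $\Delta_\phi,\Delta'_\phi$ are viewed in $P_0/\gz=\cO\ps a$. This element of $\Lambda$ is nonzero by \eqref{eq:const}. We may therefore choose $k\geq3$ with $k\equiv1\bmod(p-1)$ such that every point of $R_k[1/p]$ is irreducible.

Take a point of $R_k$ with values in $E'$ or $E'[\epsilon]$, where $E'/E$ is finite and $\epsilon^2=0$. Put $\varrho=\rho\otimes\varepsilon_\cyc^{(k-1)/2}$. The matrix $\rho^0(\gamma)-t$ has invertible trace, so the image of $\Phi$ is a free direct summand of rank $1$. It is stable under $G_{\Qp}$, and $\varrho(\gamma)$ acts trivially on the quotient. Thus $\varrho_{|G_{\Qp}}$ is an extension of an unramified representation by the $(k-1)$-st Tate twist of another one. It is crystalline because $k-1\geq2$.

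An $E'$-point therefore comes from a newform of weight $k$. By local-global compatibility, this newform has level $N$ and is ordinary, and its $U_q$-eigenvalues for $q\mid N$ are congruent to $1$. Its ordinary stabilization is the required point of $\T$.

An $E'[\epsilon]$-point gives a class in $\HH^1_{\mathrm f}(\Q,\ad^0\varrho)$, since inertia groups away from $p$ have finite image. This group vanishes, because the level is prime to $p$. So the traces are constant in $\epsilon$. So is $s$, since $q_2=2st$ by \eqref{eq:minors}. Hence $R_k[1/p]$ is reduced.
\end{proof}

From now on we identify $\T_1$ with $R_1$, and we set $t=0$ in $S$ and in all equations.

\subsection{Computation of the tangent space}

\begin{theorem}\label{thm:emb}
We have $\EmbDim\ob\T=nn'-(n-r)(n'-r')+\dim\ker(M_f\bmod p)$.
\end{theorem}
\begin{proof}
The cotangent space of $S_0/(p)$ has basis $a$, $s$ and the $b_ic_j$. We identify it with
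\[\F a\oplus\F s\oplus\big(\cX[\chi]\otimes\cX[\chi^{-1}]\otimes\F\big).\]
The relations $F_ic_j$ and $F'_jb_i$ vanish in it. The minors \eqref{eq:minors} become $\pm g\otimes g'$ with $g,g'\in\{\gamma,\phi\}$. By Lemma \ref{lem:cft}(2), these span a subspace $W$ of dimension $(n-r)(n'-r')$. By \eqref{eq:const}, the images of $\Delta'$ and $\Delta$ are, up to units, the reductions of
\[
L(\chi,0)(\cL_\chi a-s+a_\phi)\qquad\text{and}\qquad L(\chi^{-1},0)(\cL_{\chi^{-1}}a+s+a_\phi).
\]
It remains to see that their span modulo $W$ has dimension $\rk(M_f\bmod p)$. This is clear if a row of $M_f$ vanishes modulo $p$. Otherwise each of $\cX[\chi^{\pm1}]$ is generated by $\gamma$ or by $\phi$. Then $W$ is the whole third summand, so it contains $a_\phi$, and the claim follows.
\end{proof}

\subsection{The rank formula}
We first treat a universal situation. Let $V$ be the polynomial ring over $E$ in the six coordinates of two traceless $2\times2$ matrices $\mathsf M,\mathsf M'$. Put
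\[
Z=V/(\det\mathsf M,\ \tr\mathsf M\mathsf M'),\qquad
\tilde Z=V[s]/\big(2\times2\text{ minors of }(\mathsf M\mid\mathsf M'-s)\big).
\]

\begin{lemma}\label{lem:universal}
The $V$-modules $Z$ and $\tilde Z$ are finite of projective dimension $2$, and there is an exact sequence $0\to Z\to\tilde Z\to V/(\mathsf M)\to0$.
\end{lemma}
\begin{proof}
As in Lemma \ref{lem:finite}, $\tilde Z$ is a finite $Z$-algebra, and $\Spec\tilde Z\to\Spec Z$ is surjective. The scheme $\Spec Z$ is smooth of dimension $4$ away from the three-dimensional locus $\mathsf M=0$. So $Z$ is a reduced complete intersection, and it injects into $\tilde Z$. The minors cut out a locus of the expected codimension $3$, so $\tilde Z$ is Cohen--Macaulay of pure dimension $4$ \cite[Theorem 18.18]{Eis}. This gives the projective dimensions.

The minors show that $s^2$ and the entries of $s\mathsf M$ lie in $Z$. So $\tilde Z/Z$ is generated by $s$ and killed by the entries of $\mathsf M$. It is free over $V/(\mathsf M)$, since $\tilde Z/(\mathsf M)=V[s]/(\mathsf M,\,s^2+\det\mathsf M')$.
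\end{proof}

\begin{theorem}\label{thm:rank}
We have $\rk\T_1=\rk\Rnr-1=\dim_\F\Rnr/(p)-1$.
\end{theorem}
\begin{proof}
The second equality is Proposition \ref{prop:flat}. For the first, we compare the lengths of $\Rnr$ and of the $\Rnr$-algebra $\T_1$ at each point $\mathrm x$ of $\Rnr[1/p]$.

Suppose that $\mathrm x$ is irreducible, and let $B$ be the local ring of $\Rps$ at $\mathrm x$. It is a quotient of a regular local ring of dimension $n+n'$ by $n+n'-2$ elements, and $B/(q_1,q_2)$ is artinian. So $B$ is Cohen--Macaulay of dimension $2$. The matrices $\rho^0(\gamma),\rho^0(\phi)$ make $B$ a $V$-algebra, and
\[(\Rnr)_{\mathrm x}=B\otimes_VZ,\qquad(\T_1)_{\mathrm x}=B\otimes_V\tilde Z.\]
A complex of free $B$-modules of length $2$ with homology of finite length is acyclic. So the higher Tor groups of $B$ with $Z$ and $\tilde Z$ vanish. By Lemma \ref{lem:universal}, the two lengths differ by the Euler characteristic of the Koszul complex of $(a,b_\gamma,c_\gamma)$ over $B$. This is zero, because there are three elements and $\dim B=2$ \cite[Chapter IV, \S A.3]{Ser}.

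Since $\Rnr/\gz=\cO[a]/(a^2)$, the only other point is the one attached to $f$. There $\Delta_\gamma$ and $\Delta'_\gamma$ are invertible, so $\gz$ is locally generated by $b_\gamma c_\gamma$ by Cramer's rule. By \eqref{eq:const}, $q_2$ is $b_\gamma c_\gamma$ times an element whose value at $f$ is $-(\cL_\chi+\cL_{\chi^{-1}})\neq0$. So the local ring of $\Rnr$ at $f$ is $E[a]/(a^2)$. That of $\T_1$ is $E$, because the cuspidal eigencurve is \'etale over weight space at $f$ \cite[Theorem A(i)]{BDP}.
\end{proof}

\subsection{A lower bound}
Here we replace $\cO$ by an infinite extension of $\F$ in the definition of $P$.

\begin{lemma}\label{lem:bezout}
For arbitrary $F_1,\dots,F_{n-1}\in\gm_0P_1$, $F'_1,\dots,F'_{n'-1}\in\gm_0P_{-1}$ and $\ell_1,\ell_2\in\gm_0$, the ring $[P/(F,F',\ell_1,\ell_2)]_0$ has length at least $e(n,n')$.
\end{lemma}
\begin{proof}
Give $a$ order $2$, and give the $b_i,c_j$ order $1$. Then $F_i,F'_j$ have order at least $3$, and $\ell_1,\ell_2$ have order at least $2$. Call the system \emph{good} if its terms of these lowest orders already define a quotient of finite length. In that case their Koszul complex is acyclic in degree $0$ by Lemma \ref{lem:acyclic}(2). So the higher terms do not affect the length, and this length is determined by the Hilbert series of the terms of the complex. Hence all good systems have the same length.

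Take $\ell_1=a$, and take for $F_i,F'_j,\ell_2$ general forms in $(b,c)$ of bidegrees $(2,1)$, $(1,2)$, $(1,1)$. The $F_i,F'_j$ cut out a finite subscheme of $\mathbb P^{n-1}\times\mathbb P^{n'-1}$ on which $\ell_2$ does not vanish, so this system is good. By B\'ezout's theorem, the length of the subscheme is the coefficient of $x^{n-1}y^{n'-1}$ in $(2x+y)^{n-1}(x+2y)^{n'-1}$, which is $e(n,n')$. By acyclicity, $\ell_2$ is a nonzero divisor in the homogeneous coordinate ring $[P/(a,F,F')]_0$. So the common length of good systems is $e(n,n')$.

Finally, add to an arbitrary system forms of the lowest orders with indeterminate coefficients. Over the field generated by these coefficients the system becomes good, and its length does not increase, by semicontinuity.
\end{proof}

\begin{corollary}\label{coro:bound}
We have $\rk\T_1\geq e(n,n')$.
\end{corollary}
\begin{proof}
Let $C$ be $\Rps/(p,q_2)$ with scalars extended. It is Cohen--Macaulay of dimension $1$ by Proposition \ref{prop:flat}. So the colength of a parameter is the sum of its orders on the components of $\Spec C$, counted with multiplicities. A general element $\ell$ of the maximal ideal has minimal positive order on every component. One component is $\Spec C/\gz$, on which $\ell$ has order $1$ and $q_1=a^2$ has order $2$. Theorem \ref{thm:rank} and Lemma \ref{lem:bezout} give
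\[\rk\T_1=\length C/(q_1)-1\geq\length C/(\ell)\geq e(n,n').\qedhere\]
\end{proof}

\section{Quadratic characters}
In this section $\chi^2=1$. Then $\cO=\Zp$ and $n=n'$, and $K$ is $p$-rational exactly when $n=1$. By Lemma \ref{lem:cft}, $\Gamma_K$ has $n+1$ generators and $n-1$ relations.

\subsection{The twisting involution}
Twisting $\rho$ by $\chi$ and exchanging the two basis vectors defines an involution $\iota$ of $R^\square$, with $\iota(a_g)=-a_g$ and $\iota(b_g)=c_g$. Take $g'_i=g_i$, and lift $\iota$ to $S$ by $a\mapsto-a$, $b_i\leftrightarrow c_i$, $s\mapsto s$. We make the choices of \S\ref{sec:pres} compatibly with $\iota$; in particular $F'_i=\iota(F_i)$ for $i<n$. Then $\iota$ induces a $\Lambda$-linear involution of $\T$, and we write $\T_1=\T_1^+\oplus\T_1^-$ for its eigenspaces.

For a nontrivial character $\psi$ of $A'_K$, the representation $\Ind_K^\Q\psi$ is irreducible, has determinant $\chi$, and is trivial on $G_{\Qp}$. It defines an $\iota$-fixed point $\mathrm x_\psi\colon\T_1\to\ob\Q_p$ at which $s=0$ and $\Phi=0$. There are $(h'-1)/2$ such points, indexed by the pairs $\{\psi,\psi^{-1}\}$.

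\begin{proposition}\label{prop:parity}
The integer $\nu=\rk\T_1^--(h'-1)/2$ is nonnegative, and $\rk\T_1=h+h'-1+2\nu$. If $\nu=0$, then $s\,\T_1^-=0$.
\end{proposition}
\begin{proof}
The difference $\rk\T_1^+-\rk\T_1^-$ is the trace of $\iota$ on $\T$. We compute it in a weight $k$ as in Proposition \ref{prop:RT}, where it is the number of fixed $\ob\Q_p$-points. These correspond bijectively, by induction, to the characters of $\Gamma_K$ with $\gamma\mapsto1$ and $\ob\gamma\mapsto(1+p)^{k-1}$. There are $h$ of them, because $\gamma,\ob\gamma$ freely generate a submodule of index $h$ in $\cX$. Hence $\rk\T_1=h+2\rk\T_1^-$.

Let $\psi$ be as above. The count of generators and relations shows that $\HH^1(\Gamma_K,\psi^2)\neq0$. Since $\ad^0\Ind\psi=\chi\oplus\Ind\psi^2$, a nonzero class gives a nontrivial deformation of $\Ind\psi$ over $\ob\Q_p[\epsilon]$. Its trace is not constant, since $\Ind\psi$ is irreducible. With $s=0$, all entries of $\Phi$ are multiples of $\epsilon$, so the minors vanish. We obtain a nonzero tangent vector $\T_1\to\ob\Q_p[\epsilon]$ at $\mathrm x_\psi$.

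Twisting by $\chi$ acts by $-1$ on the summand $\Ind\psi^2$, so this map carries $\iota$ to $\epsilon\mapsto-\epsilon$. Therefore the $\T_1^+$-module $\T_1^-$ has a nonzero fibre at each $\mathrm x_\psi$, and $\nu\geq0$. If $\nu=0$, then the torsion-free module $\T_1^-$ embeds in the sum of these fibres, on which $s$ vanishes.
\end{proof}

\subsection{The Hecke algebra of a $p$-rational field}

\begin{theorem}\label{thm:rational}
If $K$ is $p$-rational, then $\T_1$ has the presentation of Theorem \ref{thm:A}(2), with $\deg\Psi=\nu$ and $\Psi(0)\sim\lambda(u_\chi)$.
\end{theorem}
\begin{proof}
Write $b=b_1$, $c=c_1$ and $z=bc$, so that $S_0=\Zp\ps{a,s,z}$. The ideal $I$ is generated by the minors of $\Phi$. The kernel of $S_0\to\T_1$ is $b^{-1}I_1+c^{-1}I_{-1}$. It is therefore unchanged by row and column operations on $\Phi$.

\emph{Step 1: the shape of $\Phi$.} Put
\[
e_1=\begin{pmatrix}a&0\\0&-a\end{pmatrix},\qquad e_2=\begin{pmatrix}0&b\\c&0\end{pmatrix},\qquad D=\Zp\ps{a^2,z}.
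\]
We have $e_2^2=z$. For $\beta$ in the commutative local ring $D[e_2]$ we have $e_1\beta=\beta^*e_1$, where $*$ is the $D$-linear involution $e_2\mapsto-e_2$. The symmetry $\iota$ and the inclusion $a_\phi\in(z)$ show that
\[
\rho^0(\gamma)=e_1(1+\kappa e_2)+\eta_0e_2,\qquad\rho^0(\phi)=e_1e_2\beta+\theta_0e_2,
\]
with $\kappa,\eta_0,\theta_0\in D$ and $\beta\in D[e_2]$.

Write $\gamma=m_\gamma g_1$ and $\phi=m_\phi g_1$ in $\cX[\chi]=\Zp g_1$. By Lemma \ref{lem:cft}(2),
\[m_\gamma\sim h,\qquad\gcd(m_\gamma,m_\phi)\sim h',\qquad m_\phi/h'\sim\lambda(u_\chi).\]
The representation of $\cX[\chi]\rtimes G$ sending $g_1$ to $\sqrt{1+z}+e_2$ has coordinates $(0,b,c)$, so it is $\rho$ modulo $a$. Hence $\eta_0\equiv C_{m_\gamma}$ and $\theta_0\equiv C_{m_\phi}$ modulo $a^2$.

\emph{Step 2: a normal form.} Conjugate both blocks of $\Phi$ by $\omega=(1+\kappa e_2)^{1/2}$. The first block becomes $\omega\omega^*e_1+\eta_0e_2$, where $\omega\omega^*\in D^\times$. After rescaling it is $e_1+\eta e_2$, with $\eta\sim\eta_0$. The second block becomes $e_1e_2(\beta_0+\beta_1e_2)+\theta_0e_2-s$ for some $\beta_0,\beta_1\in D$. Subtracting $(e_1+\eta e_2)e_2(\beta_0+\beta_1e_2)$ turns it into $\theta e_2-y$, where
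\[\theta=\theta_0-z\eta\beta_1,\qquad y=s+z\eta\beta_0.\]
Thus we may replace $\Phi$ by
\[\begin{pmatrix}a&\eta b&-y&\theta b\\ \eta c&-a&\theta c&-y\end{pmatrix}.\]
Up to sign, its minors are $a^2+z\eta^2$, $y^2-z\theta^2$, $ay\pm z\eta\theta$, $b(\theta a-\eta y)$ and $c(\theta a+\eta y)$. We obtain
\begin{equation}\label{eq:ring}
\T_1=\Zp\ps{a,y,z}/(ay,\ a^2+z\eta^2,\ y^2-z\theta^2,\ \theta a,\ \eta y,\ z\eta\theta).
\end{equation}

\emph{Step 3: the series $\eta$ and $\theta$.} By Weierstrass preparation, the relation $a^2+z\eta^2=0$ expresses $a^2$ as a power series in $z$. Substituting it, we may assume that $\eta,\theta\in\Zp\ps z$ in \eqref{eq:ring}. The congruences of Step 1 now hold modulo $z\eta^2$. Hence $\eta\sim C_{m_\gamma}$ and $\theta\equiv C_{m_\phi}\bmod z\eta$.

If $q'\mid q$ in $\Zp$, then $C_{q'}\mid C_q$. Also $C_q(0)=q$. So $\eta\sim C_h$ and $\theta=C_{h'}\Psi$, with $\Psi(0)=m_\phi/h'\sim\lambda(u_\chi)$.

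Modulo the second and third relations of \eqref{eq:ring}, the ring is free over $\Zp\ps z$ on $1,a,y,ay$, and the $\Zp\ps z$-span of the other four relations is an ideal. Therefore
\[\T_1\simeq\Zp\ps z/(z\eta\theta)\ \oplus\ a\,\Zp\ps z/(\theta)\ \oplus\ y\,\Zp\ps z/(\eta).\]
As $\T_1$ is finite over $\Zp$, we have $p\nmid\Psi$. Rescaling $a$ and $y$ by units of $\Zp\ps z$, we may assume that $\eta=C_h$ and that $\Psi$ is a distinguished polynomial. The rank is then $1+(h-1)+(h'-1)+2\deg\Psi$, so $\deg\Psi=\nu$.
\end{proof}

\subsection{A criterion for minimal rank}

\begin{theorem}\label{thm:equality}
We have $\nu=0$ if and only if $K$ is $p$-rational and $\lambda(u_\chi)$ is a unit.
\end{theorem}
\begin{proof}
If $n=1$, this follows from Theorem \ref{thm:rational}. We assume $n\geq2$ and show that $\nu>0$. Put $w=b_1c_2-b_2c_1$, so that $a,w\in\T_1^-$.

\emph{Case 1: $h'=1$.} Since $n\geq2$, the matrix $M_f$ vanishes modulo $p$. The proof of Theorem \ref{thm:emb} then shows that $a\neq0$ in $\T_1$. So $\nu=\rk\T_1^->0$.

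\emph{Case 2: $A_K$ is not cyclic.} Choose the $g_i$ so that $\gamma$ lies in the span of $g_3,\dots,g_n$ in $\cX[\chi]/p$. Consider the map
\[S\longrightarrow\F_p[b_1,c_2,s]/(b_1^2,\ c_2^2,\ s^2-b_\phi c_\phi)\]
sending all the other variables to $0$. It kills $\gm_0P_{\pm1}$ and $\gm_0^2$. So it kills $\rho^0(\gamma)$, all the $F_i$ and $F'_i$, and all the minors of $\Phi$. The first two columns of the matrix defining $\Delta_\gamma$ have entries in $\gm_0$. So the map kills $\Delta$, and likewise $\Delta'$. Its restriction to $S_0$ therefore factors through $\T_1$. It sends $sw$ to $sb_1c_2\neq0$, so $\nu>0$ by Proposition \ref{prop:parity}.

\emph{Case 3: $A_K$ is cyclic and $h'>1$.} Then $n=2$, and we may take $g_2=\gamma$. Let $O$ be the image of $\T_1$ under the product of the points $\mathrm x_\psi$. It is a local ring, free of rank $(h'-1)/2$ over $\Zp$. At each $\mathrm x_\psi$ we have $b_2=c_2=0$. By irreducibility, the image $z\in\gm_O$ of $b_1c_1$ is thus invertible in $O[1/p]$. The assignments
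\[a\mapsto a,\quad s\mapsto0,\quad b_1\mapsto1,\quad c_1\mapsto z,\quad b_2\mapsto-w/(2z),\quad c_2\mapsto w/2\]
define a map $\pi\colon S\to O[1/p][a,w]/(a,w)^2$. It restricts to an $\iota$-equivariant surjection $S_0\to O[a,w]/(a,w)^2$, which lifts $S_0\to\T_1\to O$.

We compute the images of the relations of $\T_1$. The entries of $\Phi$ vanish at every $\mathrm x_\psi$, so they map into $(a,w)$, and all minors map to $0$. In particular $\pi(F_2)=0$. The element $F_1=F_{11}b_1+F_{12}b_2$ also maps into $(a,w)$. Hence $\pi(F_1c_2)=0$ and $\pi(F_{11})\in Oa\oplus Ow$. Write $F_2=F_{21}b_1+F_{22}b_2$ with $F_{2j}\in(a,s+a_\phi)$. Then $\Delta b_1=F_{22}F_1-F_{12}F_2$ maps to $0$. The conjugates under $\iota$ behave in the same way.

So the only relations that survive are $F_1c_1$ and $F'_1b_1$. They map to $\pm\xi$, where
\[\xi=z\,\pi(F_{11})-\pi(F_{12})\,w/2\ \in\ \gm_O\cdot(Oa\oplus Ow).\]
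Consequently $\T_1^-$ surjects onto $(Oa\oplus Ow)/O\xi$. Modulo $p$, the element $\xi$ is killed by the socle of $O/(p)$. So the submodule that it generates has dimension less than $\rk O$, and
\[\rk\T_1^-=\dim_{\F_p}\T_1^-/p>2\rk O-\rk O=(h'-1)/2.\qedhere\]
\end{proof}

\subsection{The next smallest rank}\label{sec:next}
Suppose first that $h=1$. Then $n=1$, and $\Gamma_K$ is free on $\gamma$ and $\ob\gamma$. Its completed group ring is $\Zp\langle\!\langle Y,\ob Y\rangle\!\rangle$, where $Y=\gamma-1$ and $\ob Y=\ob\gamma-1$. Let $\mu_j$ be the coefficient of $\ob Y(Y\ob Y)^j$ in $\phi$. By Lemma \ref{lem:cft}, we have $\phi=(\ob\gamma/\gamma)^{\mu_0}$ in $\Gamma_K^{\mathrm{ab}}$, and $\mu_0\sim\lambda(u_\chi)\neq0$.

\begin{theorem}\label{thm:magnus}
If $h=1$, then $\T_1\simeq\Zp\ps x/(\sum_{j\geq0}\mu_jx^{2j+1})$. In particular, $\nu$ is the least $j$ such that $p\nmid\mu_j$.
\end{theorem}
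\begin{proof}
Take $g_1=\gamma$. The specialization $(b_1,c_1)=(-a,a)$ identifies $\Rps/(q_1)$ with $\Zp\ps a$, and gives
\[
\rho(Y)=a\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad\rho(\ob Y)=a\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Both matrices have square zero. Their product has determinant $0$ and trace $x^2$, where $x=2a$. So only the words $\ob Y(Y\ob Y)^j$ contribute to
\[q_2=\tr\rho(Y\phi)=\sum_{j\geq0}\mu_jx^{2j+2}.\]
Since $\Delta_\gamma=1$, the relation $\Delta$ eliminates $s$. So $\T_1$ is a torsion-free quotient of $\Rnr=\Zp\ps x/(q_2)$. By Theorem \ref{thm:rank} and its proof, it has rank one less, and it is reduced at the point $x=0$ of the generic fibre. Hence $\T_1=\Zp\ps x/(q_2/x)$.
\end{proof}

Let $\cY$ be the Galois group of the maximal abelian pro-$p$ extension of the $\Zp^2$-extension of $K$ that is unramified outside $\ob{\mathfrak p}$. Here $\ob{\mathfrak p}$ is the prime of $K$ whose inertia group contains $\ob\gamma$. Let $\mathbf L(\gamma,\ob\gamma)$ be a characteristic power series of $\cY$. By Rubin's theorem \cite[Theorem 4.1]{Rub}, we may take for $\mathbf L$ the trivial branch of Katz's two-variable $\ob{\mathfrak p}$-adic $L$-function.

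Assume $p\mid\lambda(u_\chi)$, and let $\zeta$ be a primitive $p$-th root of unity. We will see that $\mathbf L(1,\zeta)=0$. So the \emph{slope}
\[\cS_\zeta=\frac{\gamma\,\partial\mathbf L/\partial\gamma}{\ob\gamma\,\partial\mathbf L/\partial\ob\gamma}(1,\zeta)\]
is unchanged when $\mathbf L$ is multiplied by a unit.

\begin{theorem}\label{thm:katz}
Assume $h=1$ and $p\mid\lambda(u_\chi)$. Then $\cS_\zeta$ is well defined, and
\[\mu_0\cdot\frac{\cS_\zeta+\cS_{\zeta^{-1}}}{(\zeta-1)^2}\equiv\mu_1\pmod{\zeta-1}.\]
Hence $\rk\T_1=3$ if and only if the left-hand side is a unit.
\end{theorem}
\begin{proof}
Let $\phi_\gamma,\phi_{\ob\gamma}\in\Omega=\Zp\ps{\Gamma_K^{\mathrm{ab}}}$ be the abelianized Fox derivatives of $\phi$. Let $\Gamma'_K$ be the closed commutator subgroup of $\Gamma_K$. Its abelianization is free over $\Omega$ on $[\gamma,\ob\gamma]$. Taking Fox derivatives with respect to $\ob\gamma$ shows that $[\gamma,\phi]=\phi_{\ob\gamma}\cdot[\gamma,\ob\gamma]$ in it.

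The elements $\gamma,\phi$ are independent in $\Gamma_K^{\mathrm{ab}}$. So the decomposition group that they generate meets $\Gamma'_K$ in its own commutator subgroup. This subgroup lies in inertia and is normally generated by $[\gamma,\phi]$. Hence $\cY\simeq\Omega/(\phi_{\ob\gamma})$, and we may take $\mathbf L=\phi_{\ob\gamma}$.

The fundamental identity of Fox calculus reads
\[(\gamma-1)\phi_\gamma+(\ob\gamma-1)\mathbf L=(\ob\gamma/\gamma)^{\mu_0}-1.\]
Since $p\mid\mu_0$, it gives $\mathbf L(1,\zeta)=0$. Differentiating it at $(1,\zeta)$ gives
\[
(\zeta-1)\,\ob\gamma\frac{\partial\mathbf L}{\partial\ob\gamma}=\mu_0\neq0,\qquad
(\zeta-1)\,\gamma\frac{\partial\mathbf L}{\partial\gamma}=-\mu_0-\phi_\gamma(1,\zeta).
\]
Write $\phi_\gamma(1,\ob\gamma)=\int\ob\gamma^{\,i}\,dm(i)$ for a $\Zp$-valued measure $m$ on $\Zp$. Its total mass is $-\mu_0$. Then $\mu_0\cS_\zeta=\int(1-\zeta^i)\,dm$, and so
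\[
\mu_0\cdot\frac{\cS_\zeta+\cS_{\zeta^{-1}}}{(\zeta-1)^2}=-\int\zeta^{-i}\Big(\frac{\zeta^i-1}{\zeta-1}\Big)^2dm\equiv-\int i^2\,dm\pmod{\zeta-1}.
\]
On the other hand, the part of the expansion of $\phi$ that is linear in $Y$ is $\int\ob\gamma^{\,i}\,Y\,\ob\gamma^{\,\mu_0-i}\,dm$. Indeed, this formula is immediate for finite words in $\gamma^{\pm1},\ob\gamma^{\pm1}$, and extends by continuity. Therefore $\mu_1=\int i(\mu_0-i)\,dm\equiv-\int i^2\,dm\bmod p$.
\end{proof}

We finish with the case $h'=1$, $h>1$ and $p\mid\lambda(u_\chi)$. By Lemma \ref{lem:cft}(2), $\gamma,\phi$ is then a basis of $\cX[\chi]/p$. Let $\xi_\gamma,\xi_\phi\in\Hom(\cX[\chi],\F_p)\subset\HH^1(\Gamma_K,\F_p)$ be the dual basis. Let $\xi_\cyc$ be the reduction of $\lambda\circ\varepsilon_\cyc$.

\begin{proposition}\label{prop:cup}
In this case, $\rk\T_1=h+2$ if and only if $\xi_\cyc\cup\xi_\gamma$ and $\xi_\cyc\cup\xi_\phi$ are both nonzero in $\HH^2(\Gamma_K,\F_p)$.
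\end{proposition}
\begin{proof}
Take $(g_1,g_2)=(\gamma,\phi)$. Since $a_\phi\in\gz$, the equations
\[b_1=-a,\qquad c_1=a,\qquad b_2=-s-a_\phi,\qquad c_2=-s+a_\phi\]
have a unique solution in the ideal $(a,s)$ of $\Zp\ps{a,s}$. They make the two rows of $\Phi$ equal, so they kill its minors. The proof of Theorem \ref{thm:emb} shows that $S_0$ modulo \eqref{eq:minors} is topologically generated by $a$ and $s$. So this substitution identifies that quotient with $\Zp\ps{a,s}$.

The substitution sends $\Delta=aF_{11}+(s+a_\phi)F_{12}$ and $-F_1$ to the same series, which we write as $H_0(a^2,s)+aH_1(a^2,s)$. Hence
\[\T_1=\Zp\ps{a,s}/(H_0,aH_1),\qquad\T_1^-\simeq\Zp\ps{a^2,s}/(H_0,H_1).\]
Modulo $p$, the quadratic part of $F_1$ has the form $a(\kappa_\gamma b_1+\kappa_\phi b_2)$. So modulo $p$ and $(a^2,s)^2$, we have $H_0\equiv\kappa_\gamma a^2$ and $H_1\equiv\kappa_\phi s+\kappa a^2$ for some $\kappa$. Thus $\nu=1$ if and only if $\kappa_\gamma\kappa_\phi\neq0$.

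For $g\in\{\gamma,\phi\}$, we have $\kappa_g=0$ exactly when the first-order deformation given by the cocycle $\big(\begin{smallmatrix}\xi_\cyc&\xi_g\\0&-\xi_\cyc\end{smallmatrix}\big)$ lifts to $\F_p[\epsilon]/(\epsilon^3)$. The obstruction is the cup square of this cocycle. Its upper right entry is $2\,\xi_\cyc\cup\xi_g$, and its other entries vanish.
\end{proof}

\section{Examples}
We compare our formulas with the Hecke algebras computed in \cite[\S6]{Mak}. No proof above depends on these data.

\subsection{Ranks}
Let $p=3$ and $K=\Q(\sqrt{-N})$. Let $\varpi$ generate the smallest principal power of a prime above $3$. If its norm exceeds $3$, then $\lambda(u_\chi)$ is a unit exactly when $\mathrm{Tr}\,\varpi\not\equiv\pm1\bmod9$. The fields in Table \ref{table} have $\EmbDim\ob\T=3$ by \cite[Table 3]{Mak}, so they are $3$-rational by Theorem \ref{thm:emb}. The ranks in the last column are taken from the same source. They agree with Theorem \ref{thm:A}.

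\begin{table}[ht]
\centering
\caption{$\chi^2=1$ and $p=3$}\label{table}
\begin{tabular}{ccccccc}
\toprule
$N$&$\varpi$&Norm&$(h,h')$&$3\mid\lambda(u_\chi)$&$h+h'-1$&$\rk\T_1$\\
\midrule
239&$2+\sqrt{-N}$&$3^5$&$(3,3)$&no&5&5\\
743&$38+\sqrt{-N}$&$3^7$&$(3,3)$&no&5&5\\
2063&$370+83\sqrt{-N}$&$3^{15}$&$(9,3)$&no&11&11\\
2423&$418+\sqrt{-N}$&$3^{11}$&$(3,3)$&yes&5&7\\
971&$(1+\sqrt{-N})/2$&$3^5$&$(3,3)$&yes&5&11\\
\bottomrule
\end{tabular}
\end{table}

For $N=239$, Theorem \ref{thm:A}(2) holds with $\eta=\theta=3+4z$. Reducing modulo $3$ gives
\[\ob\T\simeq\F_3\ps{x,y,z}/(x^2,y^2,xy,xz,yz,z^3),\]
which is the algebra of \cite[\S6.2.2]{Mak} after replacing $x$ by $x-z$. For $N=107$ we have $n=n'=2$ and $\rk\T_1=5=e(2,2)$, so the bound of Corollary \ref{coro:bound} is attained.

\subsection{Embedding dimensions}
For $p=3$ and $N=3299$, we have $A_K\simeq\Z/3\times\Z/9$ and $\varpi=128+\sqrt{-N}$, of norm $3^9$. So $n=2$ and $r=1$, and Theorem \ref{thm:emb} gives $4-1+2=5$. For $p=5$ and the quartic character of conductor $181$, the invariants in \cite[\S6.2.3]{Mak} give $(n,n',r,r')=(1,1,1,0)$, and $M_f$ has rank $1$ modulo $p$. The formula gives $1-0+1=2$. Both values agree with those computed in \cite{Mak}.

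\end{document}
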